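\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\poly}{poly}

\title{Fully Scalable Massively Parallel Algorithms\\ for Embedded Planar Graphs without Redrawing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Zheng [SODA 2024] proved that the number of connected components and a minimum spanning forest of an embedded planar graph can be found in $O(1)$ rounds of massively parallel computation, with $n^\delta$ memory per machine for any constant $\delta>0$ and linear total memory. Their algorithm shrinks the graph repeatedly and has to construct a new drawing each time.

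We give a simpler proof in which nothing is redrawn. The drawing is read once, to obtain a constant-depth hierarchy of connected clusters. Shrinking preserves such a hierarchy automatically, and we show that the hierarchy alone is enough to compute separators. The algorithm is deterministic. Together with the distance-approximating minors of Chang and Conroy, the same method recovers the $(1+\eps)$-approximations of Chang and Zheng for distances, shortest cycle, global min-cut and $st$-max-flow.
\end{abstract}

\section{Introduction}

In the \emph{massively parallel computation} (MPC) model~\cite{KSV10}, the input is spread over machines with $\Theta(\cS)$ words of memory each. In one round a machine computes for $\poly(\cS)$ time and exchanges $O(\cS)$ words with the others. An algorithm is \emph{fully scalable} if it works with $\cS=n^\delta$ for every constant $\delta>0$. In this regime, telling one cycle from two is conjectured to take $\Omega(\log n)$ rounds, so planarity by itself is unlikely to make connectivity easy.

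A drawing does help. For graphs given with a straight-line plane drawing, Holm and T\v{e}tek~\cite{HT23} computed connected components and minimum spanning forests in $O(1)$ rounds when $\cS=n^{2/3+\Omega(1)}$. They find a separator geometrically and compress the pieces. With less memory the compressed graph must be separated again, and they identified the obstacle: that graph has no drawing. Chang and Zheng~\cite{CZ24} reached the fully scalable regime by constructing one, and this construction is the main difficulty in their proof. It is natural to ask:

\begin{center}
\textit{Is there a substitute for a drawing that yields separators and survives compression?}
\end{center}

We show that a shallow hierarchy of connected vertex sets is such a substitute.

\subsection{Our contributions}

We give new proofs of the two main theorems of~\cite{CZ24}. In all statements, $\delta>0$ is an arbitrary constant, $\cS=n^\delta$, and each machine has $\Theta(\cS)$ words.

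\begin{theorem}[Connected components]\label{thm:cc}
The number of connected components of an $n$-vertex embedded planar graph can be computed deterministically in $O(1)$ rounds on $O(n/\cS)$ machines.
\end{theorem}

\begin{theorem}[Minimum spanning forest]\label{thm:msf}
A minimum spanning forest of an $n$-vertex edge-weighted embedded planar graph can be computed deterministically in $O(1)$ rounds on $O(n/\cS)$ machines.
\end{theorem}

As in~\cite{HT23,CZ24}, running Theorem~\ref{thm:msf} on the Delaunay triangulation~\cite{Goo97} gives the exact Euclidean minimum spanning tree of a planar point set. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.17\textwidth}p{0.41\textwidth}p{0.32\textwidth}}
 & Chang--Zheng~\cite{CZ24} & This paper\\ \hline
Invariant & drawing in a polygon with $O(1)$ holes, with terminals on its boundary & nested connected vertex sets\\
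Cuttings & in every recursive call & on the input only\\
Separators & $r$-divisions with few holes & Lipton--Tarjan, via an Euler tour\\
Restoring the invariant & grid drawings, compatible triangulations, scaffold graphs, boundary routing, gluing, repair of degenerate polygons & nothing to do\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs of Theorems~\ref{thm:cc} and~\ref{thm:msf}.}
\label{tab:compare}
\end{table}

\paragraph{Distances, cuts and flows.}
The approximation theorems of~\cite{CZ24} also follow. Where that paper calls the sequential emulator algorithm of~\cite{CKT22}, we call that of Chang and Conroy~\cite{CC25}. Neither is needed for Theorems~\ref{thm:cc} and~\ref{thm:msf}.

\begin{theorem}[Approximation]\label{thm:approx}
Fix $\eps>0$, and let $G$ be an $n$-vertex embedded planar graph whose weights are nonnegative $O(\log n)$-bit integers. In $O(1)$ rounds on $O(n/\cS)$ machines one can approximate within a factor $1+\eps$:
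(a) all distances from a given source;
(b) the length of a shortest cycle;
(c) the value of a global minimum cut;
(d) the value of a maximum $st$-flow.
With $O(n^2/\cS)$ machines one can approximate all pairwise distances.
\end{theorem}

We do not revisit the application to edit distance in~\cite{CZ24}, or the remarks there on curved edges and near-linear total work.

\subsection{Technical overview}

\paragraph{Separators without geometry.}
In~\cite{HT23,CZ24}, a cutting serves as a small planar summary of the graph, and one machine separates the summary. There is another way to get a summary. Cut a spanning tree into a few subtrees of bounded size and contract them. The result is a minor, so it is planar, and we need no embedding to know this. In a graph of maximum degree three, a small separator of this minor is incident with few original edges. The subtrees are easy to find once the Euler tour of the tree is numbered.

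\paragraph{Overview of the algorithm.}
Numbering an arbitrary tour is conjecturally hard. It is easy, however, if we have a constant-depth hierarchy of connected clusters with few children each, because tours can then be spliced together one level at a time. Conversely, applying the separator step recursively produces a hierarchy of connected clusters. Hence
\[
\text{any hierarchy}\ \longrightarrow\ \text{numbered tour}\ \longrightarrow\ \text{hierarchy with few edges between its leaves}.
\]
Now compress each leaf on one machine, keeping it connected. The graph shrinks by a factor $n^{\Omega(1)}$ and the hierarchy is still a hierarchy, so we can repeat. The drawing is needed only for the first hierarchy, which comes from nested cuttings.

\subsection{Additional related work}

The plan of separating and compressing is taken from~\cite{HT23,CZ24}, and the compression of a piece to a small tree goes back to~\cite{EGIS96}. Our tools are known as well. Euler tours in parallel algorithms are due to Tarjan and Vishkin~\cite{TV85}, and we describe them by permutations as in~\cite{Ber08}. Tours are updated under links and cuts in MPC in~\cite{ILMP19,DDK20}, and built from cluster hierarchies in~\cite{JMNZ24,OS26}. Partitioning trees of degree three is due to Frederickson~\cite{Fre85}, and our marking rule is a variant of the critical vertices of~\cite{GMT88}. The graph of flags is the graph-encoded map of~\cite{Lin82}, and covering spaces are used for minimum cuts in~\cite{EN11}. Our derandomization of cuttings is the standard one, also used in~\cite{CZ24}.

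What we add is the use of a hierarchy in place of a drawing, through Theorem~\ref{thm:sep}. Gan, Wirth and Zhang~\cite{GWZ25} solve connectivity in $O(1)$ rounds for grid graphs, but we know of no other proof of Theorems~\ref{thm:cc} and~\ref{thm:msf}.

\subsection{Roadmap}

Section~\ref{sec:prelim} lists the facts we cite. Section~\ref{sec:sep} computes separators from a hierarchy, and Section~\ref{sec:first} computes the first hierarchy. Theorems~\ref{thm:cc} and~\ref{thm:msf} are proved in Section~\ref{sec:msf}. The rest of Section~\ref{sec:alg} proves Theorem~\ref{thm:approx}, and Section~\ref{sec:open} poses two questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Massively parallel computing.}
A word has $O(\log n)$ bits, and coordinates and weights occupy $O(1)$ words. Hidden constants may depend on $\delta$ and $\eps$, the notation $\OO$ hides powers of $\log n$, and $n$ is assumed large. Fix a power of two $b=\Theta(\cS^\gamma)$. The constant $0<\gamma\le 1/12$ is so small that each polynomial-time routine below, run on $O(b^6)$ words, fits on a machine. Note that $\log_b n=O(1)$. All graphs have size $O(n)$, and \emph{we can compute} means in $O(1)$ rounds on $O(n/\cS)$ machines.

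We can sort and compute prefix sums deterministically~\cite{Goo99,GSZ11}. Hence we can count by key, find predecessors, remove duplicates, and exchange $O(1)$ words across every edge. We can also perform a \emph{group step}. Here the records are divided into groups, and each group selects $O(b^6)$ of its records. One machine computes from the selection a table at most a constant factor larger, and every record of the group may then consult the table. To implement this, sort by group. A group lying on one machine is handled there. Each machine meets at most two other groups. For such a group, gather the selection on its first machine and broadcast the table along a $\sqrt{\cS}$-ary tree.

\paragraph{Planar graphs and separators.}
An \emph{embedded planar graph} is given by coordinates for its vertices. Its edges are \emph{non-crossing} segments, meaning that they meet only at common endpoints, and no edge passes through a vertex. A graph is \emph{subcubic} if all degrees are at most three. Auxiliary graphs may have loops and parallel edges. Ties between edge weights are broken by edge names.

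\begin{theorem}[Lipton--Tarjan~\cite{LT80}]\label{thm:lt}
Given a planar graph with $q$ vertices and nonnegative vertex weights of total $W$, and a number $r\ge1$, one can find in deterministic polynomial time $O(\sqrt{qr})$ vertices whose removal leaves only components of weight at most $W/r$.
\end{theorem}

\paragraph{Cuttings and approximations.}
The next two sequential results are used only in Lemma~\ref{lem:cuttings}.

\begin{theorem}[de Berg--Schwarzkopf~\cite{BS95}]\label{thm:cutting}
Given a nonempty set $R$ of non-crossing segments, a triangle $\Delta$ and $r\geq 1$, one can partition $\Delta$ in deterministic polynomial time into $O(\min\{r,|R|\})$ triangles, the interior of each meeting at most $|R|/r$ segments of $R$.
\end{theorem}

This is a $(1/r)$-cutting of $R$ (for $r>|R|$, its vertical decomposition), clipped to $\Delta$ and triangulated. The triangles need not meet side to side. The bit length of their corners is within a constant factor of that of the input coordinates.

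A set $R'\subseteq R$ of segments is an \emph{$\eta$-approximation} of $R$ if, for every open triangle, the fractions of $R'$ and of $R$ that meet it differ by at most $\eta$. The standard method of repeated halving gives the following.

\begin{theorem}[\cite{Mat95,CM96}]\label{thm:halving}
If $t\ge2$ and $|R|\ge t$ are powers of two, one can find in deterministic polynomial time an $O(\sqrt{(\log t)/t})$-approximation of $R$ with exactly $t$ segments.
\end{theorem}

\section{MPC algorithm for separators from a hierarchy}\label{sec:sep}

\begin{definition}[Hierarchy]
A \emph{hierarchy} of a connected graph $H$ is a rooted tree of depth $O(1)$ whose nodes are nonempty vertex sets, called \emph{clusters}, with these properties:
\begin{itemize}
\item The root is $V(H)$, and every cluster induces a connected subgraph.
\item Every non-leaf cluster is partitioned by its $O(b^3)$ children.
\item Every leaf has $O(b^3)$ vertices.
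\end{itemize}
Each vertex stores the names of the clusters containing it. A \emph{border edge} is an edge whose ends lie in different leaves.
\end{definition}

\begin{theorem}[Separators]\label{thm:sep}
Given a connected subcubic planar graph $H$ with $N$ vertices and any hierarchy of $H$, we can compute a hierarchy of $H$ with $O(N/b)$ border edges. No embedding is required.
\end{theorem}

The theorem is the composition of Lemmas~\ref{lem:up} and~\ref{lem:down} below.

\subsection{Ranked forests}

Give each vertex of $H$ three \emph{ports}, permuted cyclically by $\sigma$, and attach the edge ends at that vertex to distinct ports in any way. If $p$ is one end of an edge, write $\bar p$ for the other end. For a forest $F$ on the vertex set $V(H)$, with edges from $H$, define a permutation of the ports by
\[
\pi_F(p)=\begin{cases}\sigma(\bar p)&\text{if $p$ is an end of an edge of $F$,}\\ \sigma(p)&\text{otherwise.}\end{cases}
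\]
Adding or removing an edge with ends $p,\bar p$ exchanges the images of $p$ and $\bar p$. If these ports lie on different cycles of $\pi_F$, the exchange merges the cycles. By induction on the number of edges, $\pi_F$ has one cycle for each tree of $F$, consisting of all ports of that tree. This cycle is the tree's \emph{tour}.

We say that $F$ is \emph{ranked} if every port knows the name of its tour, the length of the tour, and its own position $0,1,2,\dots$ along it. A tour is named after one of its ports.

\begin{lemma}[Links and cuts]\label{lem:update}
Let $F$ be ranked, and let $F'$ be another forest. Suppose $V(H)$ is divided into groups so that each tree of $F$ or $F'$ lies in one group, and $F$ and $F'$ differ in $O(b^3)$ edges per group. Then we can rank $F'$.
\end{lemma}

\begin{proof}
Call the ends of the changed edges \emph{special}. Then $\pi_{F'}(p)=\pi_F(\bar p)$ for special $p$, and $\pi_{F'}(p)=\pi_F(p)$ otherwise. Tours with no special port do not change. Break the other tours after each special port, obtaining $O(b^3)$ runs of consecutive positions per group. In $\pi_{F'}$ each run stays intact, and the run ending at $p$ is followed by the run starting just after $\bar p$. So the records of the special ports determine the lengths of the runs and their order on the new tours. One group step computes the new tour and starting position of every run, and each port adds its offset within its run.
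\end{proof}

\subsection{From a hierarchy to a tour and back}

\begin{lemma}\label{lem:up}
Given a hierarchy of a connected subcubic graph $H$, we can compute a ranked spanning tree of $H$.
\end{lemma}

\begin{proof}
Compute a ranked spanning tree of each leaf by a group step. Then treat the non-leaf clusters in order of decreasing depth, all clusters of one depth in parallel. In a cluster $X$, keep one edge for each pair of adjacent children and gather these $O(b^6)$ edges. Since $H[X]$ is connected, they contain a spanning tree on the children. Add its $O(b^3)$ edges to the trees of the children, using Lemma~\ref{lem:update}.
\end{proof}

\begin{lemma}\label{lem:down}
Given a ranked spanning tree of a subcubic planar graph $H$ with $N$ vertices, we can compute a hierarchy of $H$ with $O(N/b)$ border edges.
\end{lemma}

\begin{proof}
We work from the root down, keeping a ranked spanning tree of every current cluster. A cluster $X$ with $|X|\le b^3$ is a leaf. All larger clusters of the same depth are split in parallel, as follows.

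\paragraph{Cutting the tree.}
Root the tree of $X$ at the vertex owning position $0$. If a tree edge has its ends at positions $i<j$, removing it splits off a tour consisting of positions $i+1,\dots,j$. So the end at position $j$ belongs to the child, whose subtree has $(j-i)/3$ vertices. Thus every vertex $v$ learns its children and the size $\size(v)$ of its subtree. Put $k=\lceil |X|/b^3\rceil$, and \emph{mark} $v$ if the nonnegative integer
\[
\lfloor \size(v)/k\rfloor-\sum_{c\text{ child of }v}\lfloor \size(c)/k\rfloor
\]
is positive. These integers sum to $\lfloor |X|/k\rfloor$, so at most $b^3$ vertices are marked. Using Lemma~\ref{lem:update}, cut the edge above each marked non-root vertex. This leaves at most $b^3+1$ ranked trees, which we call \emph{fragments}.

For an unmarked vertex $v$ we have
\[
\size(v)\bmod k\;=\;1+\sum_{c\text{ child of }v}(\size(c)\bmod k).
\]
By induction from the bottom, the part of its fragment at or below an unmarked $v$ has at most $\size(v)\bmod k$ vertices, which is less than $k$. The top vertex of a fragment has at most three children in the fragment, all unmarked. Hence every fragment has at most $3k\le 6|X|/b^3$ vertices.

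\paragraph{Separating the fragments.}
Let $Q$ be the simple graph obtained from $H[X]$ by contracting the fragments, with each vertex weighted by the size of its fragment. As a minor of $H$, it is planar. Gather $Q$ in a group step, with one edge of $H$ representing each of its edges. Theorem~\ref{thm:lt} with $r=b$ gives a set $Y$ of $O(\sqrt{b^3\cdot b})=O(b^2)$ fragments.

The children of $X$ are the individual fragments in $Y$ and, for each component of $Q-Y$, the union of its fragments. There are at most $b^3+1$ children. Each is connected and has at most $|X|/b$ vertices. Adding a spanning forest of $Q-Y$ by Lemma~\ref{lem:update} gives each child a ranked spanning tree.

\paragraph{Counting border edges.}
An edge between two children of $X$ has an end in a fragment of $Y$. So there are at most
\[
3\cdot|Y|\cdot 6|X|/b^3=O(|X|/b)
\]
such edges. The clusters at one depth are disjoint, and the depth is at most $\log_b N=O(1)$. The total is therefore $O(N/b)$.
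\end{proof}

\section{From a drawing to a hierarchy}\label{sec:first}

This section is the only place where we compute with coordinates. Let $G$ be an embedded planar graph with at least one edge and no isolated vertices.

\subsection{Nested cuttings}

\begin{lemma}\label{lem:cuttings}
Let $\Delta_0$ be a triangle containing $G$ in its interior. We can compute a tree of $O(n)$ triangles, with root $\Delta_0$ and depth $O(1)$, in which each non-leaf triangle is partitioned by its $O(b)$ children and no edge of $G$ meets the interior of a leaf.
\end{lemma}

\begin{proof}
Each triangle $\Delta$ comes with the list $E_\Delta$ of edges meeting its interior, and it is a leaf if the list is empty. The other triangles of one depth are split in parallel.

Start with $R=E_\Delta$. While $|R|>b^6$, divide $R$ into blocks of $b^4$ edges, discard the incomplete block, and thin each block to $b^3$ edges by Theorem~\ref{thm:halving}. One such step shrinks $R$ by a factor of at least $b$. It changes the fraction of $R$ meeting any open triangle by $O(b^{-2}+\sqrt{(\log b)/b^3})=o(1/b)$. After $O(1)$ steps, $R$ is a $1/(2b)$-approximation of $E_\Delta$ with at most $b^6$ edges.

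In a group step, apply Theorem~\ref{thm:cutting} to $R$ and $\Delta$ with $r=2b$. This gives $O(\min\{b,|E_\Delta|\})$ children, each with a list of length at most $|E_\Delta|/b$. So the depth is $O(1)$, and the total length of the lists grows by only a constant factor per level. Hence the lists and the triangles number $O(n)$ in total, and all coordinates have $O(\log n)$ bits. To form the new lists, each edge first counts the children that it meets. Prefix sums then spread the edges so that each machine creates $O(\cS)$ entries.
\end{proof}

\subsection{Thickening the subdivision}

\begin{lemma}\label{lem:thicken}
We can compute a connected cubic planar graph $H$ with $O(n)$ vertices, a hierarchy of $H$, and a classification of its edges as \emph{glue}, \emph{real} or \emph{dummy}, with the following property. Deleting the dummy edges and contracting the glue edges gives $G$, together with some isolated vertices.
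\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cuttings}, and let $A$ be the plane graph formed by the sides of the leaf triangles. Its vertices are the corners of these triangles and the vertices of $G$. It has size $O(n)$. Its faces are the leaf triangles and the outside of $\Delta_0$, so every face is bounded by a cycle. No edge of $G$ enters a face, so the edges of $G$ are internally disjoint paths of $A$.

To compute $A$, sort the endpoints of all sides and all edges of $G$, first by supporting line and then along that line. A vertex $v$ of $A$ in the interior of a side does appear in the list of that side's line. Indeed, if $v$ is a corner, then some triangle across the line has a side on the line ending at $v$. If it is not a corner, then $v$ is a vertex of $G$ whose edges lie on the line. So the edges of $A$ are the consecutive pairs covered by a side. By predecessor search, each finds its two faces and the edge of $G$ containing it, if any.

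\paragraph{The graph.}
Thicken each vertex of $A$ to a small disk and each edge to a thin rectangle, and let $H$ be the plane graph formed by their outlines. This picture is never computed, because $H$ has a combinatorial description. Its vertices, the corners of the rectangles, are the \emph{flags} $(v,e,f)$, where $e$ is an edge of $A$, $v$ is an end of $e$, and $f$ is a face at $e$. Each flag is adjacent to the three flags that differ from it in exactly one entry. Changing $v$ follows a long side of a rectangle, changing $f$ follows a short side, and changing $e$ follows an arc of a disk.

The flags of a vertex $v$ form a cycle, the \emph{ring} of $v$, and the flags of a face $f$ form the \emph{ring} of $f$. Sorting the flags of each face along its triangular boundary numbers its ring consecutively and completes the computation of $H$.

Make all edges of the vertex rings glue. For each edge of $G$, choose one long side of every rectangle along its path in $A$. Make one chosen side real and the others glue. All remaining edges are dummy. This classification has the stated property.

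\paragraph{The hierarchy.}
For each triangle $\Delta$ of Lemma~\ref{lem:cuttings}, form the cluster of flags whose face lies in $\Delta$. This cluster is connected. Any two faces in $\Delta$ are joined by a segment in $\Delta$ that avoids the vertices of $A$, and the rings of two faces sharing an edge are adjacent in $H$. The root $V(H)$ has two children: the cluster of $\Delta_0$ and the ring of the outer face. The lowest clusters are now the face rings, which may be long. Using their numbering, split each into at most $b$ nearly equal paths, and repeat $O(1)$ times until each path has at most $b$ vertices.
\end{proof}

\section{MPC algorithms for embedded planar graphs}\label{sec:alg}

Isolated vertices of the input, and inputs with no edges, are trivial to handle in each problem below.

\subsection{Minimum spanning forest and connected components}\label{sec:msf}

\begin{lemma}\label{lem:mst}
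Given a connected edge-weighted subcubic planar graph $H$ with a hierarchy, we can compute its minimum spanning tree.
\end{lemma}

\begin{proof}
If $H$ has $O(b^3)$ vertices, use one machine. Otherwise let $N=|V(H)|$, apply Theorem~\ref{thm:sep}, and call the ends of the border edges \emph{terminals}. There are $O(N/b)$ terminals. Since $H$ is connected and there are at least two leaves, every leaf contains a terminal. In a group step, do the following in each leaf $X$.
\begin{enumerate}
\item Delete the edges of $H[X]$ that are not in the minimum spanning tree of $H[X]$.
\item While some non-terminal $v\in X$ has degree at most two, output its lightest edge and contract that edge. The merged vertex keeps the name and status of the other end.
\end{enumerate}
Each deleted edge is the heaviest on a cycle, and each contracted edge is the lightest across a cut. So the minimum spanning tree of $H$ consists of the output edges and the minimum spanning tree of the new graph $H'$.

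No degree increases, so $H'$ is a subcubic minor of $H$. Each leaf has become a tree whose non-terminals have degree three, and such a tree has fewer non-terminals than terminals. Hence $H'$ has $O(N/b)$ vertices. The leaves are still connected and the border edges are untouched, so every cluster is still connected. Thus we have a hierarchy of $H'$ and can repeat. After $O(\log_b n)=O(1)$ repetitions the graph fits on one machine.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cc} and~\ref{thm:msf}]
Take $H$ from Lemma~\ref{lem:thicken}. Order its edges with the glue edges first, then the real edges by their weight in $G$, and then the dummy edges. On this order, Kruskal's algorithm first connects each component of the glue edges, and then treats the real edges exactly as it would in $G$. So the real edges of the tree found by Lemma~\ref{lem:mst} form a minimum spanning forest of $G$. If this forest has $m$ edges, then $G$ has $n-m$ components. Every step is deterministic.
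\end{proof}

\paragraph{Remark.}
Theorem~\ref{thm:sep} and Lemma~\ref{lem:mst} use planarity only through Theorem~\ref{thm:lt}. By the separator theorem of~\cite{AST90}, they hold for subcubic graphs excluding any fixed minor.

\subsection{Computing emulators}

We turn to Theorem~\ref{thm:approx}. Errors will compound only $O(1)$ times, so it suffices to obtain the factor $1+O(\eps)$ for $\eps\le1/2$.

\paragraph{Lengths.}
Take $H$ from Lemma~\ref{lem:thicken}. By Lemma~\ref{lem:mst}, find a spanning forest of the glue edges, and reclassify the other glue edges as dummy. Now the real edges of a dummy-free cycle of $H$ contain a cycle of $G$. Conversely, every path or cycle of $G$ lifts to a dummy-free one in $H$.

Put $M=\lceil |E(H)|/\eps\rceil$. Give glue edges length $1$, and give the real edge for $e$ length $1+Mw(e)$. Give each dummy edge three times the total length of the non-dummy edges. A dummy-free path or cycle whose real edges weigh $W$ has length between $MW$ and $M(W+\eps)$. So a $(1+\eps)$-approximate optimum in $H$, divided by $M$ and rounded down, is a $(1+\eps)^2$-approximate optimum in $G$, even when the optimum is zero. It reaches the dummy length exactly when $G$ has no solution. We may therefore work in $H$, where lengths are positive integers bounded by $\poly(n)$.

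\begin{theorem}[Chang--Conroy~\cite{CC25}]\label{thm:dam}
Let $X$ be a connected planar graph with $O(n)$ vertices and positive integer lengths bounded by $\poly(n)$, and let $\emptyset\ne T\subseteq V(X)$. In time polynomial in $|X|$ and $\log n$, one can find a connected subgraph containing $T$ that preserves distances between vertices of $T$ within a factor $1+\eps$ and has $\OO(|T|)$ vertices of degree other than two.\footnote{Their theorem is phrased in terms of a minor. They build that minor by overlaying paths of $X$ and suppressing vertices of degree two. The subgraph here is the overlay.}
\end{theorem}

Fix a nonempty set $Z\subseteq V(H)$. A \emph{phase} first applies Theorem~\ref{thm:sep}. In each leaf $X$, let $T_X$ consist of the vertices of $X$ that are in $Z$ or on a border edge. The phase replaces $H[X]$ by the subgraph of Theorem~\ref{thm:dam} for $T_X$, and suppresses its degree-two vertices outside $T_X$, adding lengths. Write $H=H_0,H_1,\dots$ for the graphs produced by successive phases.

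\begin{lemma}[Emulators]\label{lem:emu}
Each $H_i$ is a connected subcubic planar graph that contains $Z$ and has a hierarchy. Its paths and cycles correspond to paths and cycles of $H$ of the same length. A phase stretches distances between vertices of $\bigcup_X T_X$ by at most $1+\eps$. After $O(1)$ phases, $\OO(|Z|)$ vertices remain.
\end{lemma}

\begin{proof}
We only take subgraphs and suppress vertices, while keeping the leaves connected and the border edges intact. This gives the first two claims. A path between vertices of $\bigcup_X T_X$ consists of border edges and of subpaths that lie in a leaf $X$ and have their ends in $T_X$. Each subpath can be replaced with stretch $1+\eps$. Finally, a phase turns $N$ vertices into $\OO(|Z|+N/b)$, and $b=n^{\Omega(1)}$.
\end{proof}

\subsection{Shortest paths and shortest cycle}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(a)]
Let $s$ be a flag of the source and take $Z=\{s\}$. The last graph fits on one machine, where we compute exact distances from $s$. Now undo the phases. Given estimates $d_{i+1}$ on $H_{i+1}$, set for each vertex $v$ in a leaf $X$ of $H_i$
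\[
d_i(v)=\min_{x\in T_X}\bigl(d_{i+1}(x)+\dist_{H_i[X]}(x,v)\bigr).
\]
This is a group step, and $d_i(v)$ is the length of a walk from $s$ to $v$. A shortest such path stays in $X$ after its last vertex in $T_X$. By Lemma~\ref{lem:emu}, each phase therefore costs a factor of at most $1+\eps$.

For all pairs, run $n$ copies of this algorithm, each on its own $O(n/\cS)$ machines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(b)]
Run the phases with $Z$ a single vertex. Record the length of a shortest cycle in every leaf of every phase, and in the last graph, and return the minimum. Each recorded value is the length of a cycle of $H$. A shortest cycle $C$ of $H_i$ either lies in a leaf, in which case its length is recorded, or contains a border edge $e$. In the second case, replacing the subpaths of $C-e$ as in Lemma~\ref{lem:emu} gives a walk in $H_{i+1}-e$ between the ends of $e$. So $H_{i+1}$ has a cycle at most $1+\eps$ times as long as $C$.
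\end{proof}

\subsection{Min-cut and max-flow}

If $G$ is disconnected, its global minimum cut is zero. For maximum flow we restrict $G$ to the component of $s$, which part (a) finds, and return zero if it misses $t$. So assume that $G$ is connected.

The graph $H$ also contains the dual $G^*$, under a different classification of its edges. Make the edges of all face rings glue, as well as the short sides of the rectangles that do not lie along $G$. For each edge of $G$, make one short side of one of its rectangles real. All other edges are dummy. In the thickened picture, glue edges avoid $G$ and each real edge crosses its edge of $G$ once. Two faces of $A$ in the same face of $G$ are joined by a curve that avoids $G$ and the vertices of $A$, so their rings are joined by glue edges. Hence deleting dummy edges and contracting glue edges gives $G^*$. Reduce the glue edges to a forest and assign lengths as before.

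\begin{proof}[Proof of Theorem~\ref{thm:approx}(c)]
Minimal cuts of $G$ are the cycles of $G^*$, including loops and cycles of two edges. Run the algorithm of part (b) on $H$ with the new lengths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(d)]
The points $s$ and $t$ lie in the faces of $H$ enclosed by their rings. The real edges of a dummy-free cycle separating these faces form an $st$-cut of $G$. Conversely, a minimal $st$-cut lifts to a cycle that crosses any $st$-path of $G$ an odd number of times, and so separates the faces. By the max-flow min-cut theorem, it suffices to approximate the length $L$ of a shortest separating cycle of $H$.

\paragraph{A double cover.}
Order the ports of each flag as in the thickened picture, and rank a spanning tree by Lemma~\ref{lem:up}. The tour then follows a closed curve running tightly around the tree. On the sphere, the outside of this curve is a disk in which the non-tree edges are disjoint chords, with ends in tour order. The angle between ports $p$ and $\sigma(p)$ is passed just before $\sigma(p)$. Choose one angle in the face of $s$ and one in the face of $t$, and call a non-tree edge \emph{odd} if these two places in the tour separate its ends. There is an arc between the two faces that crosses each odd edge once and no other edge. So a cycle separates the faces exactly when it has an odd number of odd edges.

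Take two copies of $H$ and let the odd edges cross between the copies. The resulting graph $\tH$ is planar, since cutting two spheres along the arc and gluing them crosswise gives a sphere. Write $x'$ for the other copy of a vertex $x$. Walks from $x$ to $x'$ correspond to closed walks of $H$ through $x$ that use odd edges an odd number of times, and each such closed walk contains a separating cycle. Hence $L=\mu(V(\tH))$, where
\[
\mu(Z)=\min_{z\in Z}\dist_{\tH}(z,z').
\]
Link the two copies of the ranked tree by one odd edge. Lemmas~\ref{lem:update} and~\ref{lem:down} then give a hierarchy of $\tH$.

\paragraph{Shrinking the set of candidates.}
Start with $Z=V(\tH)$. Apply Lemma~\ref{lem:emu} to $\tH$ and $Z$, obtaining a graph $K$ with $\OO(|Z|)$ vertices, and apply Theorem~\ref{thm:sep} to $K$. Whenever $z\in Z$ and $z'$ lie in the same leaf $X$, record $\dist_{K[X]}(z,z')$, which is at least $L$. Let $Z^+$ consist of the ends of the border edges and their other copies. Then $|Z^+|=\OO(|Z|/b)$.

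Let $z$ attain $\mu(Z)$, and let $P$ be a shortest path from $z$ to $z'$ in $K$. Its length $|P|$ is at most $(1+O(\eps))\mu(Z)$. If $P$ has no border edge, then $|P|$ is recorded. Otherwise $P$ passes through some $x\in Z^+$, and the symmetry of $\tH$ gives
\[
\mu(Z^+)\le\dist_{\tH}(x,z')+\dist_{\tH}(z',x')=\dist_{\tH}(x,z')+\dist_{\tH}(z,x)\le |P|.
\]
Repeat from $\tH$ with $Z^+$ in place of $Z$. After $O(1)$ repetitions the set is empty, so the least recorded value lies between $L$ and $(1+O(\eps))L$.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{description}
\item[1. Other sources of hierarchies.] A drawing is one way to obtain the first hierarchy. Which other representations of planar or minor-free graphs provide one in $O(1)$ rounds?
\item[2. Exact distances.] Theorem~\ref{thm:sep} reduces many problems to a sequential question about small minors. Exact distances do not admit minors of near-linear size (see~\cite{CC25}), so the question in~\cite{CZ24} about exact shortest paths seems to need a different kind of compression.
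\end{description}

\end{document}
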